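\documentclass[12pt,oneside]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\pdiff}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\apdiff}[3]{\left.\frac{\partial #1}{\partial #2}\right\vert_{#2=#3}}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\PDiff}{\mathrm{PDiff}}
\newcommand{\Quot}{\mathrm{Quot}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bE}{\mathbf{E}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
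\newtheorem{corollary}{Corollary}

\title{A complete equational axiomatisation of partial differentiation with smooth primitives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Plotkin proved that four axioms for partial differentiation are complete for expressions built from function variables and polynomials. We allow arbitrary smooth functions as primitives. The four axioms remain complete exactly when the primitives have no zero divisors. When every smooth function is a primitive, one further scheme of equations, expressing locality, makes them complete, and the least number of further equations that will do so is the dominating number $\dd$. For any class of primitives, completeness can also be obtained with two inference rules, or with one auxiliary operator and one equation.
\end{abstract}

\section{Introduction}

Axiomatic accounts of differentiation, such as cartesian differential categories~\cite{BCS09}, take the smooth maps between Euclidean spaces as their basic model, and one would like to know whether the rules of calculus account for every identity of that model. Plotkin~\cite{Plo20} proved a result of this kind. His expressions are built from real constants, addition, multiplication, function variables, and a binding operator for partial differentiation. He showed that four axioms for that operator prove every valid equation, and indeed every equation that holds for natural number polynomials at natural number arguments. The only particular functions that can be named in his language are the polynomials.

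Here we ask what happens when other smooth functions can be named: the exponential, the sine, a bump function, or all smooth functions at once. We call the named functions \emph{primitives}. Just as Plotkin assumes the ring laws and the arithmetic of the reals, we assume the \emph{tables} of the primitives, which record their composites and derivatives. The tables contain no function variables, and the problem is to derive the valid equations that do.

It turns out that a law is missing. Call a smooth function $\theta\colon\R\to\R$ \emph{one-sided} if it is zero on $(-\infty,0]$ and positive on $(0,\infty)$. Since one of $\theta(x)$ and $\theta(-x)$ is always zero, every function $f$ satisfies
\begin{equation}\tag*{$\LL(\theta)$}
f(\theta(x)+\theta(-x))+f(0)\;=\;f(\theta(x))+f(\theta(-x))
\end{equation}
but this does not follow from the four axioms and the tables. Our main result is that, with all smooth functions as primitives, nothing else is missing.

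The difficulty is as follows. Two polynomial arguments of a function variable are either identical or generically different. Two smooth arguments can agree on any closed set, and when function variables are nested, that set depends on the values of their inner occurrences. An equation may therefore hold for different reasons on different closed sets, and equational logic has no argument by cases. We build a single expression, with extra parameters, that covers all the cases at once. We then substitute flat functions for the parameters and use locality to glue the cases together.

Several ingredients are known. The first-order part of the tables is the theory of $C^\infty$-rings~\cite{MR91}. Our canonical forms and the use of Hermite interpolation come from~\cite{Plo20}, and the replacement of function applications by variables subject to consistency conditions is Ackermann's reduction~\cite{Ack54}. The locality law is a pointwise form of the additivity, or Hammerstein, property used to characterise local functionals, see~\cite{BDLR18}. Our countermodels are a version of the Fa\`a di Bruno construction~\cite{CS11,GL21}. The estimates for flat functions use standard methods; in particular Lemma~\ref{factor} is a relative of Tougeron's lemma on common flat divisors~\cite{Tou72}. Difference quotients as a basis for calculus are the subject of the Fermat theories of Dubuc and Kock~\cite{DK84}.

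Theorem~\ref{four} gives the exact range of Plotkin's theorem: his axioms are complete if, and only if, the primitives have no zero divisors. It also determines when natural number interpretations suffice, and contains his theorem as the polynomial case. Theorem~\ref{smooth} establishes completeness for all smooth primitives once the equations $\LL(\theta)$ are added; the resulting theory has no consistent proper extension. Theorem~\ref{number} shows that the least number of equations one can add to obtain completeness is exactly the dominating number $\dd$. So no finite or countable set suffices, and whether $\aleph_1$ equations suffice is independent of ZFC. Theorem~\ref{general} gives two finite complete extensions for every class of primitives, one by inference rules and one by an auxiliary operator. We leave open whether, for every class of primitives, the locality equations expressible in that class suffice using only its own tables.

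\section{Axiomatisation of partial differentiation with primitives}

A \emph{class of primitives} $\PP$ consists of sets $\PP_n$ of smooth functions $\R^n\to\R$, for $n\geq0$, that contain the real polynomials and are closed under composition and the partial derivatives $D_i$. It \emph{has zero divisors} if $bc=0$ for some $n$ and some non-zero $b,c\in\PP_n$. We write $C^\infty$ for the class of all smooth functions.

We have variables $x,y,\ldots$ and function variables $f,g,\ldots$ of each arity. Expressions are given by
\[ e\;::=\;x\;\mid\;F(e_1,\ldots,e_n)\;\mid\;f(e_1,\ldots,e_n)\;\mid\;\PDiff(x.e_0,e_1) \]
where $F\in\PP_n$ and $f$ has arity $n$. Real constants, sums and products are special cases of the second form. In the last form $x$ is bound in $e_0$. We also write it as $\apdiff{e_0}{x}{e_1}$, or as $\pdiff{e_0}{x}$ when $e_1$ is $x$.

The \emph{tables} of $\PP$ are the true equations between expressions built from variables and primitives alone, together with the equations
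\[ \pdiff{F(x_1,\ldots,x_n)}{x_i}=(D_iF)(x_1,\ldots,x_n) \]
The \emph{four axioms} are those of~\cite{Plo20}:
\[ \pdiff{(x+y)}{x}=1\qquad\qquad\pdiff{(yx)}{x}=y\qquad\qquad
\pdiff{}{y}\pdiff{}{x}f(x,y)=\pdiff{}{x}\pdiff{}{y}f(x,y) \]
\[ \pdiff{f(g_0(x),g_1(x))}{x}=\apdiff{f(x_0,g_1(x))}{x_0}{g_0(x)}\pdiff{g_0(x)}{x}
+\apdiff{f(g_0(x),x_1)}{x_1}{g_1(x)}\pdiff{g_1(x)}{x} \]
The logic is second-order equational logic~\cite{FH10}, in the form used in~\cite{Plo20}. Its rules are those for equality and congruence (also under the binder), and the capture-avoiding substitution of expressions for variables and of abstracts $(x_1,\ldots,x_n).e$ for function variables. We write $\vdash e=e'$ if the equation follows from the tables and the four axioms, and $\EE\vdash e=e'$ if it follows when a set $\EE$ of equations is added. When $\PP$ is the class of polynomials, this is Plotkin's theory, with primitives serving as abbreviations.

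We use the following consequences of the four axioms~\cite[Lemmas 1 and 2]{Plo20}: the sum and product rules, the chain rule in every arity, $\pdiff{x}{x}=1$, and $\pdiff{e}{x}=0$ when $x$ is not free in $e$.

Besides the equations $\LL(\theta)$, we need a binary form of locality. For $b,c\in\PP_n$ with $bc=0$, it is:
\begin{equation}\tag*{$\Loc(b,c)$}
g(b(\bx),c(\bx))+g(0,0)\;=\;g(b(\bx),0)+g(0,c(\bx))
\end{equation}
We write $\Loc$ for the set of all these equations.

\section{Semantics}

In the standard semantics, variables range over the reals and function variables over smooth functions, primitives denote themselves, and $\PDiff(x.e_0,e_1)$ denotes the derivative of $e_0$ with respect to $x$ at $e_1$. An equation is \emph{valid}, written $\models e=e'$, if it holds under every interpretation. The rules preserve validity, and all the equations above are valid. We write $\models_{\N}e=e'$ if the equation holds whenever the variables are natural numbers and the function variables are polynomials with natural number coefficients, and define $\models_{\Q}$ similarly. A theory is \emph{complete} if it proves exactly the valid equations.

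To show that equations are unprovable we need other models. A \emph{$\PP$-ring} is a set $R$ with an operation $F_R\colon R^n\to R$ for each $F\in\PP_n$, satisfying all true equations between expressions built from variables and primitives. In particular it is a commutative $\R$-algebra. Each $\PP_n$ is a $\PP$-ring under composition. The germs at $0$ of smooth functions on $\R$ form a $C^\infty$-ring, and so does the quotient of a $C^\infty$-ring by any ideal, by Hadamard's lemma~\cite{MR91}.

Given a $\PP$-ring $R$, let $J_n$ be the set of \emph{all} functions $r\mapsto h_r$ from $R^n$ to the ring of formal power series $R[[t_1,\ldots,t_n]]$. For $F\in\PP_n$, $h\in J_n$ and $k=(k_1,\ldots,k_n)\in (J_{n'})^n$, define
\[ \widehat F_r=\sum_{m\in\N^n}(D_mF)_R(r)\frac{t^m}{m!}\qquad
h(k)_r=h_{k_r(0)}\bigl(k_r(t)-k_r(0)\bigr)\qquad
(D_ih)_r=\pdiff{h_r}{t_i} \]
Here $D_m$ is the iterated derivative with multi-index $m$. The $i$th projection is thus $r\mapsto r_i+t_i$, and the primitives $+$ and $\times$ act as the sum and product of series.

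Fix a list $\bx$ of $n$ variables and an element $\varphi(f)\in J_{n+l}$ for each $l$-ary function variable $f$; the first $n$ arguments allow for the free variables of abstracts. An expression $e$ with free variables among $\bx$ then denotes an element $\den{e}$ of $J_n$. Variables denote projections, and
\[ \den{F(\mathbf e)}=\widehat F(\den{\mathbf e})\qquad
\den{f(\mathbf e)}=\varphi(f)(\den{\bx},\den{\mathbf e})\qquad
\den{\PDiff(x.e_0,e_1)}=(D_{n+1}\den{e_0})(\den{\bx},\den{e_1}) \]
where $\den{e_0}$ is computed for the list $\bx,x$, with each $\varphi(f)$ ignoring the new argument. An equation \emph{holds in $J(R)$} if its two sides have the same denotation for all such $\bx$ and $\varphi$.

\begin{lemma}\label{model}
If the equations in $\EE$ hold in $J(R)$ and $\EE\vdash e=e'$, then $e=e'$ holds in $J(R)$.
\end{lemma}
\begin{proof}
Substitution of series without constant term is associative, so the $J_n$ form an abstract clone. Formal derivatives commute with each other, take the usual values on projections, and satisfy the chain rule $D_i(h(k))=\sum_j(D_jh)(k)\,D_ik_j$. In particular differentiation in the last argument commutes with substitution in the others. We therefore have a structure for our binding signature, and the rules of second-order equational logic are sound in any such structure~\cite{FH10}.

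The same facts give the four axioms. For the tables, $D_i\widehat F=\widehat{D_iF}$ is immediate. Finally $F\mapsto\widehat F$ preserves composition: coefficient by coefficient this is Fa\`a di Bruno's formula, which is a true equation between primitives and so holds in $R$.
\end{proof}

\section{Canonical forms}

For an $l$-ary function variable $f$ and $m\in\N^l$, let $f_m(e_1,\ldots,e_l)$ be the expression obtained by differentiating $f(z_1,\ldots,z_l)$ according to $m$, in a fixed order, and then substituting the $e_j$ for the $z_j$. We call $f_m$ a \emph{symbol}. Substitution for variables commutes with the application of symbols.

A \emph{canonical form} in the variables $\bx=x_1,\ldots,x_n$ is specified by symbols $g_1,\ldots,g_k$, tuples $u_1,\ldots,u_k$ of primitives, and a primitive $G$. All these primitives are functions of $X=(x,y)\in\R^N$, where $N=n+k$. The length of $u_i$ is the arity of $g_i$, and $u_i$ does not depend on $y_i,\ldots,y_k$. We set
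\[ a_i=g_i(u_i(\bx,a_1,\ldots,a_{i-1}))\qquad\qquad\ba=(\bx,a_1,\ldots,a_k) \]
and the canonical form is the expression $G(\ba)$. By the tables, $\vdash a_i=g_i(u_i(\ba))$.

\begin{lemma}[Canonicalisation]\label{canon}
Every expression is provably equal to a canonical form with no new free variables or function variables, in which the pairs $(g_i,u_i)$ are distinct.
\end{lemma}
\begin{proof}
The chain rule, the tables and the commutativity axiom give
\[ \vdash\pdiff{F(\mathbf e)}{x}=\sum_j(D_jF)(\mathbf e)\pdiff{e_j}{x}\qquad\qquad
\vdash\pdiff{f_m(\mathbf e)}{x}=\sum_jf_{m+1_j}(\mathbf e)\pdiff{e_j}{x} \]
where $1_j$ is the $j$th unit vector. So the expressions built from variables, primitives and symbols are closed under $\pdiff{}{x}$ up to provable equality. They are also closed under substitution, and hence under $\PDiff$. By induction every expression is provably equal to one of them. List its symbol applications, inner ones first, and use the tables to merge nested primitives. This gives a canonical form. If $(g_i,u_i)=(g_j,u_j)$ with $j<i$, then $\vdash a_i=a_j$, and we can reduce $k$ by replacing $y_i$ by $y_j$ throughout.
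\end{proof}

Fix a canonical form. A point $X=(x,y)$ is \emph{consistent} if $y_i=y_j$ whenever $g_i=g_j$ and $u_i(X)=u_j(X)$. As in~\cite{Plo20}, we use Severi's theorem on Hermite interpolation (see~\cite{Lor00}): finitely many partial derivatives at finitely many distinct points can be given arbitrary values by a polynomial.

\begin{lemma}\label{realise}
The values taken by $\ba$ in the standard semantics are exactly the consistent points, and each is taken under a polynomial interpretation. So $\models G(\ba)=0$ if, and only if, $G$ vanishes at every consistent point.
\end{lemma}
\begin{proof}
A value of $\ba$ is clearly consistent. Conversely, let $X$ be consistent. For each function variable $f$, impose the conditions $(D_mh)(u_i(X))=y_i$, one for each $i$ and $m$ with $g_i=f_m$. By consistency no two of these conflict, so we can interpret $f$ by a polynomial $h$ satisfying them. Give $\bx$ the value $x$. By induction on $i$, the value of $a_i$ is $y_i$.
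\end{proof}

\begin{corollary}\label{poly}
The relations $\models_{\Q}$ and $\models$ coincide. The relations $\models_{\N}$ and $\models$ coincide if, and only if, no non-zero unary primitive vanishes on all of $\N$. Adding an invalid equation to the theory makes $x=y$ provable.
\end{corollary}
\begin{proof}
Suppose $e=0$ is invalid. By Lemmas~\ref{canon} and~\ref{realise} it fails under a polynomial interpretation. Substitute for each function variable a polynomial of sufficiently large degree whose coefficients are fresh variables. The result has no function variables, so it is provably equal to a primitive $H$ applied to variables, and $H\neq0$.

By continuity $H$ is non-zero at a rational point. If no non-zero unary primitive vanishes on $\N$, we can move the coordinates of that point into $\N$ one at a time, keeping $H$ non-zero. On the other hand, if $F\neq0$ vanishes on $\N$, then $\models_\N F(x)=0$ although this equation is invalid. Lastly, from $e=0$ we can derive $r=0$ for a non-zero value $r$ of $H$, and so $1=0$ and $x=y$.
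\end{proof}

Thus every complete theory is also \emph{equationally complete}: it has no consistent proper extension.

We next organise the cases in which an equation may hold. A \emph{pattern} is a map $\pi$ from $\{1,\ldots,k\}$ to itself with $\pi(i)\leq i$ and $g_{\pi(i)}=g_i$. Let
\[ p_\pi(x,y)=(x,y_{\pi(1)},\ldots,y_{\pi(k)}) \]
and let $H_\pi$ be the finite set of primitives consisting of $G\circ p_\pi$ and the components of all the $(u_i-u_{\pi(i)})\circ p_\pi$.

\begin{lemma}\label{cover}
If $\models G(\ba)=0$, then for every $X\in\R^N$ there is a pattern $\pi$ such that all members of $H_\pi$ vanish at $X$.
\end{lemma}
\begin{proof}
Let $X=(x,y)$. Define $\pi(i)$ and $y'_i=y_{\pi(i)}$ by recursion, taking $\pi(i)$ to be the least $j\leq i$ with $g_j=g_i$ and $u_j(x,y')=u_i(x,y')$. This condition only involves $y'_1,\ldots,y'_{i-1}$. By construction $u_i$ and $u_{\pi(i)}$ agree at $p_\pi X=(x,y')$. That point is consistent, since $g_i=g_j$ and $u_i(x,y')=u_j(x,y')$ imply $\pi(i)=\pi(j)$. So $G$ vanishes there.
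\end{proof}

\section{Flat functions}

For functions $F$ and $d\geq0$ on a subset of $\R^M$, we write $F=O(d^\infty)$ if for every $\nu\geq1$ and every bounded set there is a $C$ with $|F|\leq Cd^\nu$ on that set. Let $I(d)$ be the ideal of smooth functions on $\R^M$ that are $O(d^\infty)$. Thus $I(0)=0$, and $I(1)$ contains all smooth functions. By Taylor's theorem, a smooth function that vanishes on a non-empty open set $U$ belongs to $I(\dist(\cdot,U))$.

\begin{lemma}\label{flat}
Let $d\geq0$ be locally Lipschitz.
\begin{enumerate}
\item The ideal $I(d)$ is closed under partial derivatives. If $F$ is smooth and $z_vF\in I(d)$ for some coordinate $z_v$, then $F\in I(d)$.
\item Let $F$ be smooth on $\{d>0\}$, with its derivatives of all orders $O(d^\infty)$ there. Then its extension by zero is in $I(d)$.
\item Let $F\in I(d)$. Let $\chi$ be smooth on $\{d>0\}$, with each derivative bounded on bounded sets by a multiple of some negative power of $d$. Then $\chi F$, extended by zero, is in $I(d)$.
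\end{enumerate}
\end{lemma}
\begin{proof}
For part (1), let $0<\varepsilon\leq1$, and let $z'$ be obtained by moving $z$ a distance $\varepsilon$ in the $v$th direction, away from the hyperplane $z_v=0$. For the first assertion, compare $D_vF(z)$ with the difference quotient between $z$ and $z'$. For the second, compare $F(z)$ with $F(z')$, noting that $|z'_v|\geq\varepsilon$. In either case the quantity to be estimated is at most
\[ C\bigl((d(z)+\varepsilon)^{2\nu}/\varepsilon+\varepsilon\bigr) \]
for $z$ in a bounded set. Take $\varepsilon=d(z)^\nu$ if $0<d(z)\leq1$, and let $\varepsilon\to0$ if $d(z)=0$.

For part (2), the extension by zero of any derivative of $F$ is $O(|z'-z|^2)$ near a zero $z$ of $d$, and so is differentiable at $z$ with derivative zero. Smoothness follows by induction. Part (3) follows from the first two parts and the product rule.
\end{proof}

We need the regularised distance~\cite[Chapter VI, Theorem 2]{Ste70}. For a non-empty closed set $Z$ in a Euclidean space, this is a function that is smooth off $Z$, lies between two positive multiples of $\dist(\cdot,Z)$, and has derivatives $D_m$ bounded by $C_m\dist(\cdot,Z)^{1-|m|}$. Apply it to the graph of a Lipschitz function $h\colon\R^M\to\R$, whose distance from $(z,0)$ is comparable to $|h(z)|$, and multiply by the sign of $h$. We obtain a \emph{regularisation} $\Delta$ of $h$. It is continuous, has the sign of $h$, is comparable to $h$, and is smooth where $h\neq0$, with $|D_m\Delta|\leq C_m|h|^{1-|m|}$.

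A \emph{scale} is a non-negative, globally Lipschitz function.

\begin{lemma}\label{scales}
Let $d$ and $d'$ be scales.
\begin{enumerate}
\item We have $I(d)\cap I(d')=I(\min(d,d'))$ and $I(d)+I(d')=I(d+d')=I(\max(d,d'))$.
\item For any linear subspace $Z$, every member of $I(d|_Z)$ extends to a member of $I(d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In part (1), only $I(d+d')\subseteq I(d)+I(d')$ needs proof. Let $\Delta,\Delta'$ be regularisations of $d,d'$, and let $\psi$ be a smooth function equal to $0$ below $1/3$ and to $1$ above $2/3$. On $\{d+d'>0\}$ put $\chi=\psi(\Delta/(\Delta+\Delta'))$. It is locally constant except where $d$ and $d'$ are comparable, so it is smooth, with $|D_m\chi|\leq C_m(d+d')^{-|m|}$. If $F\in I(d+d')$, then $\chi F$ and $(1-\chi)F$ are in $I(d+d')$ by Lemma~\ref{flat}. Where $\chi\neq0$ we have $d+d'\leq Cd$, so $\chi F\in I(d)$. Similarly $(1-\chi)F\in I(d')$.

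For part (2), let $F\in I(d|_Z)$ and let $p$ be the orthogonal projection onto $Z$. As $d$ is Lipschitz, $F\circ p$ lies in $I(d+\dist(\cdot,Z))=I(d)+I(\dist(\cdot,Z))$. The second summand vanishes on $Z$.
\end{proof}

Given scales $d_\pi$ indexed by a finite set $\Pi$, we call the subsets $B$ of $\Pi$ \emph{types}, and write $d_B$ for the minimum of $1$ and the $d_\pi$ with $\pi\in B$. So $I(d_B)=\bigcap_{\pi\in B}I(d_\pi)$. The next lemma writes a function satisfying one constraint for each $\pi$ as a sum of terms, each of which satisfies every constraint for a visible reason.

\begin{lemma}[Decomposition]\label{decomp}
For each $\pi\in\Pi$ let $d_\pi$ be a scale on $\R^M$ and $V_\pi$ a linear subspace of $\R^q$. Give each coordinate $z_v$ of $\R^M$ a type $B_v$, and set
\[ Z_\pi=\{z\mid z_v=0\mbox{ whenever }\pi\in B_v\} \]
Let $u\colon\R^M\to\R^q$ be smooth. Suppose that $\kappa\circ u=O(d_\pi^\infty)$ on $Z_\pi$, for every $\pi$ and every linear functional $\kappa$ vanishing on $V_\pi$. Then $u$ is a finite sum of terms $F\mu\,\ell$, where $F\in I(d_B)$ for some type $B$, $\mu$ is a monomial in the coordinates, $\ell\in\R^q$, and, for every $\pi$,
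\begin{equation}\label{adm}
\pi\in B,\quad\mbox{or}\quad\pi\in B_v\mbox{ for some $z_v$ occurring in $\mu$},\quad\mbox{or}\quad\ell\in V_\pi
\end{equation}
\end{lemma}
\begin{proof}
Note that every such term itself satisfies the hypothesis on $u$. We use induction on the number of coordinates of non-empty type.

Suppose there are none, so that $Z_\pi=\R^M$. Write $I_B=I(d_B)$ and $I_\pi=I(d_\pi)$. By Lemma~\ref{scales},
\[ I_B\cap\sum_{\pi\notin B}I_\pi=\sum_{\pi\notin B}I_{B\cup\{\pi\}} \]
We now follow the usual argument for distributive lattices of subspaces (cf.~\cite[Chapter 1]{PP05}). Choose a vector space complement $R_B$ of this subspace in $I_B$. By downward induction, $I_B=\sum_{B'\supseteq B}R_{B'}$. The sum of all the $R_B$ is direct. For suppose $\sum_Br_B=0$ with $r_B\in R_B$, and take $B$ minimal with $r_B\neq0$. Every other $B'$ with $r_{B'}\neq0$ has an element outside $B$, so $r_B$ lies in the displayed subspace, a contradiction.

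So we can write $u=\sum_Bu_B$, with the components of $u_B$ in $R_B$. If $\kappa$ vanishes on $V_\pi$, then $\kappa\circ u\in I_\pi=\bigoplus_{B\ni\pi}R_B$, and hence $\kappa\circ u_B=0$ whenever $\pi\notin B$. Thus $u_B$ takes values in $\bigcap_{\pi\notin B}V_\pi$. Expanding it in a basis of that space gives the required terms, with $\mu=1$.

Now suppose $B_v\neq\emptyset$. Apply the induction hypothesis to the restriction of $u$ to the hyperplane $z_v=0$, extend each resulting coefficient $F$ to $\R^M$ by part (2) of Lemma~\ref{scales}, and subtract the extended terms from $u$. We may thereby assume that $u$ vanishes on the hyperplane, so that $u=z_vu'$ with $u'$ smooth.

For $\pi\notin B_v$, the function $z_v$ is a coordinate on $Z_\pi$, so by part (1) of Lemma~\ref{flat}, $u'$ satisfies the hypothesis for $\pi$. Apply the induction hypothesis to $u'$, with index set $\Pi\setminus B_v$ and types $B_{v'}\setminus B_v$; the type of $z_v$ is now empty. Multiplying the resulting terms by $z_v$ makes~(\ref{adm}) true for $\pi\in B_v$ as well.
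\end{proof}

We turn to rates of vanishing. Write $\omega\preceq\omega'$ if $\omega(t)\leq\omega'(t)$ for all sufficiently small $t>0$, and call $\omega\geq0$ \emph{negligible} if $\omega\preceq t^\nu$ for all $\nu$. One-sided functions are negligible. A set $\Theta$ of one-sided functions is \emph{cofinal} if for every one-sided $\eta$ there is a $\theta\in\Theta$ with $\eta\preceq\theta$.

Every negligible $\omega$ is $\preceq$ some one-sided function. Indeed, let $\psi\geq0$ be smooth, equal to $1$ on $[1/2,1]$ and supported in $[1/4,2]$, and let $c_j$ be the supremum of $\omega$ on $[2^{-j-1},2^{-j}]$. For large $j_0$ the series $\sum_{j\geq j_0}c_j\psi(2^jt)$ converges uniformly with all its derivatives, and we add any one-sided function to it. For strictly increasing $\alpha\colon\N\to\N$, define a negligible function by
\[ \omega_\alpha(t)=t^j\qquad(2^{-\alpha(j+1)}<t\leq2^{-\alpha(j)}) \]
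and choose a one-sided $\eta_\alpha\succeq\omega_\alpha$.

The \emph{dominating number} $\dd$ is the least size of a set of functions $\N\to\N$ such that every function $\N\to\N$ is eventually bounded by one of them. We have $\aleph_1\leq\dd\leq2^{\aleph_0}$, and ZFC does not decide whether either inequality is strict~\cite{Bla10}.

\begin{lemma}\label{cofinal}
There is a cofinal set of size at most $\dd$, and every countable set of one-sided functions has a one-sided upper bound for $\preceq$. For any set $\Omega$ of fewer than $\dd$ negligible functions there is a one-sided $\eta$ with $\eta\not\preceq\omega$ for all $\omega\in\Omega$.
\end{lemma}
\begin{proof}
For negligible $\omega$ choose $\beta_\omega(j)\geq1$ such that $\omega(t)\leq t^{j+1}$ for $0<t\leq2^{-\beta_\omega(j)}$. If $\alpha(j)\geq\beta_\omega(j)$, then $\omega<\omega_\alpha$ on the $j$th interval in the definition of $\omega_\alpha$. So $\omega\preceq\eta_\alpha$ if this happens for all large $j$, and $\eta_\alpha\not\preceq\omega$ if it happens for infinitely many $j$. For the three assertions take, respectively, the $\eta_\alpha$ for $\alpha$ in a dominating family, an $\alpha$ eventually above each of countably many $\beta_\omega$, and an $\alpha$ eventually bounded by no $\beta_\omega$ with $\omega\in\Omega$. In each case $\alpha$ can be enlarged to be strictly increasing.
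\end{proof}

\begin{lemma}[Factorisation]\label{factor}
Let $b,c$ be non-zero smooth functions on $\R^M$ with $bc=0$. There is a one-sided $\eta$ such that for every one-sided $\theta\succeq\eta$ there are smooth $s,b',c'$ with
\[ b=\theta(s)^2\,b'\qquad\qquad c=\theta(-s)^2\,c' \]
\end{lemma}
\begin{proof}
Say that a continuous function $h$ \emph{separates} if $b=O(h_+^\infty)$ and $c=O(h_-^\infty)$, where $h_\pm=\max(\pm h,0)$. We claim that there is then a one-sided $\eta$ such that
\[ b=O(\theta(h)^\infty)\quad\mbox{and}\quad c=O(\theta(-h)^\infty)\qquad\mbox{for all one-sided }\theta\succeq\eta \]
Choose a strictly increasing $\alpha$ such that $|b|+|c|\leq|h|^{j^2}$ at all $z$ with $|z|\leq j$ and $|h(z)|\leq2^{-\alpha(j)}$, for $j\geq1$, and take $\eta=\eta_\alpha$. Let $z$ range over a bounded set. When $|h(z)|$ is small and non-zero, it lies in the $j$th interval of $\omega_\alpha$ for some $j\geq|z|$, and then
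\[ |b|+|c|\leq(|h|^j)^j\leq\theta(|h|)^j \]
Here $j\to\infty$ as $h(z)\to0$. Where $|h|$ is bounded away from zero, so is $\theta(|h|)$. As $b=0$ where $h\leq0$, and $c=0$ where $h\geq0$, the claim follows.

By Taylor's theorem the Lipschitz function $h=\dist(\cdot,\{c\neq0\})-\dist(\cdot,\{b\neq0\})$ separates, and hence so does a regularisation $\Delta$ of it. Let $\eta_0$ be given by the claim for $\Delta$, and put $s=\eta_0(\Delta)-\eta_0(-\Delta)$. This function is smooth, by part (2) of Lemma~\ref{flat} with $d=|h|$. It separates, since $s_\pm=\eta_0(\pm\Delta)$. Let $\eta$ be given by the claim for $s$. For $\theta\succeq\eta$ we have $b\in I(\theta(s))$, so $b'=b/\theta(s)^2$, extended by zero, is smooth by part (3) of Lemma~\ref{flat}. The same argument gives $c'$.
\end{proof}

\section{Completeness}

We begin with the four axioms alone. The positive half of the next theorem is essentially Plotkin's argument.

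\begin{theorem}[Range of the four axioms]\label{four}
Let $\PP$ be a class of primitives.
\begin{enumerate}
\item The tables and the four axioms are complete if, and only if, $\PP$ has no zero divisors.
\item The implication from $\models_\N e=e'$ to $\vdash e=e'$ holds for all $e,e'$ if, and only if, $\PP$ has no zero divisors and no non-zero unary primitive vanishes on all of $\N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose $\PP$ has no zero divisors and $\models e=e'$. Let $G(\ba)$ be a canonical form of $e-e'$ as in Lemma~\ref{canon}. For $j<i$ with $g_i=g_j$, the primitive $|u_i-u_j|^2$ is non-zero. A point at which none of these primitives vanishes is consistent, so their product with $G$ is zero by Lemma~\ref{realise}. Hence $G=0$, and $\vdash e=e'$.

Conversely, suppose $bc=0$ for non-zero $b,c\in\PP_n$. Then $b(\bx)f(c(\bx))=b(\bx)f(0)$ is valid. Take $R=\PP_n$, and interpret $f$ by the $h\in J_1$ with $h_c=1$ and $h_r=0$ for $r\neq c$. At the point of $R^n$ given by the $n$ projections, the two sides have constant terms $b$ and $0$. So the equation is unprovable, by Lemma~\ref{model}.

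Part (2) follows from part (1) and Corollary~\ref{poly}.
\end{proof}

Part (1) applies to every class of real analytic primitives. Part (2) applies to the polynomials, giving~\cite[Theorem 4]{Plo20}. It also applies to the class generated by $\exp$, since its unary members are analytic and, by Hardy's theorem~\cite{Har10}, eventually of constant sign. Natural number completeness fails once $\sin$ is a primitive, because of $\sin(\pi x)$.

From now until Theorem~\ref{general} we take $\PP=C^\infty$. We first reduce binary locality to the equations $\LL(\theta)$.

\begin{lemma}\label{unary}
If $bc=0$, there is a one-sided $\eta$ such that $\LL(\theta)\vdash\Loc(b,c)$ for all one-sided $\theta\succeq\eta$.
\end{lemma}
\begin{proof}
The equation is trivial if $b$ or $c$ is zero. Otherwise take $\eta$ from Lemma~\ref{factor}. Substitute $(w).\,g(w\theta(x)y,\,w\theta(-x)y')$ for $f$ in $\LL(\theta)$. As $\theta(x)\theta(-x)=0$ is in the tables, we obtain
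\[ g(\theta(x)^2y,\theta(-x)^2y')+g(0,0)=g(\theta(x)^2y,0)+g(0,\theta(-x)^2y') \]
Now substitute $s(\bx)$, $b'(\bx)$ and $c'(\bx)$ for $x$, $y$ and $y'$.
\end{proof}

The next lemma is our substitute for argument by cases. When some variables have been given types, we write $\rho_\pi E$ for the result of substituting $0$ in $E$ for every variable whose type contains $\pi$.

\begin{lemma}[Gluing]\label{glue}
Let $d_\pi$ $(\pi\in\Pi)$ be a non-empty finite family of scales on $\R^M$ with $\min_\pi d_\pi=0$ everywhere. Let $s_1,\ldots,s_r$ be distinct variables with types $B_1,\ldots,B_r$, and let $\sigma_v\in I(d_{B_v})$. If $\vdash\rho_\pi E=0$ for all $\pi$, then, for fresh variables $\bw$,
\[ \Loc\vdash E[\sigma_1(\bw)/s_1,\ldots,\sigma_r(\bw)/s_r]=0 \]
\end{lemma}
\begin{proof}
We work with expressions modulo provable equality from $\Loc$. For smooth $b$ on $\R^M$, define operators by $\tau^v_bE'=E'[s_v+b(\bw)/s_v]$ and $\delta^v_b=\tau^v_b-1$. They are additive, commute with one another, and satisfy
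\[ \delta^v_{b+c}=\delta^v_b+\tau^v_b\delta^v_c\qquad\qquad
\delta^v_b\delta^{v'}_c=0\quad(v\neq v',\ bc=0) \]
The last equation comes from $\Loc(b,c)$, by substituting $(y,y').\,E'[s_v+y/s_v,\,s_{v'}+y'/s_{v'}]$ for $g$.

We claim that $\prod_{v\in T}\delta^v_{b_v}=0$ whenever $T$ is non-empty and $b_v\in I(h_v)$ for scales $h_v$ with $\min_{v\in T}h_v=0$. We use induction on $|T|$. If $T=\{v\}$, then $b_v=0$. Otherwise choose distinct $v,v'\in T$ and put $h=\min(h_v,h_{v'})$. By Lemma~\ref{scales} we can write
\[ b_v=b+\tilde b\qquad b_{v'}=c+\tilde c\qquad\mbox{with}\quad
b\in I(h_v-h),\quad c\in I(h_{v'}-h),\quad\tilde b,\tilde c\in I(h) \]
At each point one of $h_v-h$ and $h_{v'}-h$ vanishes, so $bc=0$. Hence $\delta^v_{b_v}\delta^{v'}_{b_{v'}}$ is a sum of multiples of $\delta^v_{\tilde b}$ and $\delta^{v'}_{\tilde c}$. Replacing the two scales $h_v,h_{v'}$ by the single scale $h$ does not change the minimum, so the claim follows from the induction hypothesis.

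The expression in the statement equals
\[ \Bigl(\prod_{v=1}^r(1+\delta^v_{\sigma_v})E\Bigr)[0/s_1,\ldots,0/s_r]
=\sum_{T\subseteq\{1,\ldots,r\}}\Bigl(\prod_{v\in T}\delta^v_{\sigma_v}E\Bigr)[0/s_1,\ldots,0/s_r] \]
If $\bigcup_{v\in T}B_v=\Pi$, the summand for $T$ is zero by the claim. Otherwise choose $\pi$ outside this union. The summand is then a signed sum of substitution instances of $\rho_\pi E$, and so is again zero.
\end{proof}

It remains to put a valid equation in the form required by this lemma. Fix a canonical form with $\models G(\ba)=0$, and let $\Pi$ be its set of patterns. Let $W_\pi\subseteq\R^N$ be the closure of the interior of the common zero set of $H_\pi$. These zero sets cover $\R^N$ by Lemma~\ref{cover}. The union of their boundaries is nowhere dense, so the $W_\pi$ also cover $\R^N$. Put $d_\pi=\dist(\cdot,W_\pi)$, or $d_\pi=1$ if $W_\pi$ is empty. Then $\min_\pi d_\pi=0$, and every smooth function vanishing on $W_\pi$ is in $I(d_\pi)$. We also regard these scales as functions on any product $\R^N\times\R^M$, through its first factor.

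A \emph{parameter} is a variable, not among $\bx$, to which we have attached a type $B\subseteq\Pi$ and a \emph{value} $\sigma(\ba,\bt)$. Here $\bt$ is a tuple of expressions with free variables among $\bx$, and $\sigma\in I(d_B)$. We introduce fresh parameters as we need them. For an expression $E$ whose free variables are parameters or among $\bx$, let $\ov E$ be the result of substituting for the parameters their values.

Say that a tuple $\bE$ of expressions \emph{lies in} a linear subspace if $\vdash\kappa(\bE)=0$ for every linear functional $\kappa$ vanishing on that subspace. Let $V=(V_\pi)_{\pi\in\Pi}$ be a family of subspaces of $\R^q$. A $q$-tuple $\mathbf e$ is \emph{$V$-resolved} if there is a tuple $\bE$, called a \emph{witness}, such that
\[ \vdash\ov\bE=\mathbf e\qquad\mbox{and}\qquad\rho_\pi\bE\mbox{ lies in }V_\pi\mbox{ for all }\pi \]
For $0\leq i\leq k$, let $\Lambda^i$ be the family of subspaces
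\[ \Lambda^i_\pi=\{(x,y)\in\R^N\mid y_j=y_{\pi(j)}\mbox{ for all }j\leq i\} \]

\begin{lemma}[Resolution]\label{resolve}
Suppose that $\ba$ is $\Lambda^i$-resolved. Let $u\colon\R^N\to\R^q$ be smooth and independent of $y_{i+1},\ldots,y_k$, and suppose $u(p_\pi X)\in V_\pi$ for all $\pi$ and all $X\in W_\pi$. Then $u(\ba)$ is $V$-resolved.
\end{lemma}
\begin{proof}
Let $\bE$ be a witness for $\ba$. Modulo provable equality the $\rho_\pi$ are commuting idempotent linear operators, so $\bE$ is the sum over all types $B$ of
\[ \bE_B=\prod_{\pi\in B}(1-\rho_\pi)\prod_{\pi\notin B}\rho_\pi\;\bE \]
For $\pi\in B$ we have $\vdash\rho_\pi\bE_B=0$. For $\pi\notin B$, the tuple $\bE_B$ is a signed sum of substitution instances of $\rho_\pi\bE$, and so lies in $\Lambda^i_\pi$. Expand each $\bE_B$ in a basis of $\bigcap_{\pi\notin B}\Lambda^i_\pi$; the coefficients are real linear combinations of its components. We obtain expressions $E_v$, vectors $w_v\in\R^N$ and types $B_v$, for $v=1,\ldots,M$, such that
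\[ \vdash\bE=\sum_vE_vw_v\qquad\quad\vdash\rho_\pi E_v=0\quad(\pi\in B_v)\qquad\quad w_v\in\Lambda^i_\pi\quad(\pi\notin B_v) \]

Define $\lambda\colon\R^M\to\R^N$ by $\lambda z=\sum_vz_vw_v$. We check the hypothesis of Lemma~\ref{decomp} for $u\circ\lambda$, the scales $d_\pi\circ\lambda$ and the types $B_v$. If $z\in Z_\pi$ then $\lambda z\in\Lambda^i_\pi$, so $\lambda z$ and $p_\pi\lambda z$ agree in all coordinates on which $u$ depends. If $\kappa$ vanishes on $V_\pi$, then $\kappa\circ u\circ p_\pi$ vanishes on $W_\pi$, and so is in $I(d_\pi)$. Together these facts give the hypothesis. Hence
\[ u\circ\lambda=\sum_jF_j\mu_j\,\ell_j \]
where $F_j\in I(d_{C_j}\circ\lambda)$ for a type $C_j$, and each term satisfies~(\ref{adm}) with $B=C_j$.

Apply part (2) of Lemma~\ref{scales} to the subspace $\{(\lambda z,z)\mid z\in\R^M\}$ of $\R^N\times\R^M$. It gives $\sigma_j\in I(d_{C_j})$ with $\sigma_j(\lambda z,z)=F_j(z)$. Put $\bt=(\ov{E_1},\ldots,\ov{E_M})$. Then $\vdash\lambda\bt=\ba$, and so $\vdash\sigma_j(\ba,\bt)=F_j(\bt)$. Introduce fresh parameters $s_j$ with types $C_j$ and values $\sigma_j(\ba,\bt)$, and set
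\[ \bE'=\sum_js_j\,\mu_j(E_1,\ldots,E_M)\,\ell_j \]
By the tables, $\vdash\ov{\bE'}=u(\lambda\bt)=u(\ba)$. By~(\ref{adm}), each term of $\rho_\pi\bE'$ either is provably zero or has $\ell_j\in V_\pi$. So $\bE'$ is a witness for $u(\ba)$.
\end{proof}

We can now prove completeness for all smooth primitives.

\begin{theorem}[Smooth completeness]\label{smooth}
Let $\PP=C^\infty$ and suppose $\models_\Q e=e'$. Then there is a one-sided $\eta$ such that
\[ \LL(\theta)\vdash e=e'\qquad\mbox{for every one-sided }\theta\succeq\eta \]
Hence, for any cofinal set $\Theta$, the tables, the four axioms and the equations $\LL(\theta)$ $(\theta\in\Theta)$ form a complete, and equationally complete, theory.
\end{theorem}
\begin{proof}
The equation is valid by Corollary~\ref{poly}. Let $G(\ba)$ be a canonical form of $e-e'$, and use the notation above. We show by induction on $i$ that $\ba$ is $\Lambda^i$-resolved. For $i=0$ it is its own witness.

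Assume this for some $i<k$. The concatenation $u=(u_1,\ldots,u_{i+1})$ is independent of $y_{i+1},\ldots,y_k$. Let $V_\pi$ be the subspace on which the $j$th block equals the $\pi(j)$th block, for all $j\leq i+1$. By the definition of $W_\pi$ we have $u(p_\pi X)\in V_\pi$ for $X\in W_\pi$. So Lemma~\ref{resolve} gives tuples $U_1,\ldots,U_{i+1}$ with $\vdash\ov{U_j}=u_j(\ba)$ and $\vdash\rho_\pi U_j=\rho_\pi U_{\pi(j)}$. As $g_j=g_{\pi(j)}$, and substitution commutes with symbols, the tuple
\[ (\bx,\,g_1(U_1),\ldots,g_{i+1}(U_{i+1}),\,a_{i+2},\ldots,a_k) \]
witnesses that $\ba$ is $\Lambda^{i+1}$-resolved.

Now apply Lemma~\ref{resolve} with $i=k$, $u=G$ and all $V_\pi=0$. We obtain an expression $E$ with $\vdash\ov E=G(\ba)$ and $\vdash\rho_\pi E=0$ for all $\pi$. By concatenating tuples, we can write the values of the finitely many parameters of $E$ as $\sigma_v(\ba,\bt)$ with a common $\bt$. Apply Lemma~\ref{glue} and substitute $(\ba,\bt)$ for $\bw$. This gives $\Loc\vdash\ov E=0$, and so $\Loc\vdash e=e'$.

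The derivation uses finitely many equations $\Loc(b,c)$. Let $\eta$ be an upper bound of the functions that Lemma~\ref{unary} provides for them. This proves the first assertion, and the second follows, using Corollary~\ref{poly} for equational completeness.
\end{proof}

In particular, one obtains a complete theory by adding the single rule
\[ \frac{ee'=0}{f(e+e')+f(0)=f(e)+f(e')} \]
as it preserves validity and yields every $\LL(\theta)$. Also, by Lemma~\ref{cofinal}, any countable set of valid equations follows from a single $\LL(\theta)$. Nevertheless no countable set of equations, of whatever form, yields them all:

\begin{theorem}[Number of axioms]\label{number}
Let $\PP=C^\infty$. The least size of a set of equations that, with the tables and the four axioms, forms a complete theory is $\dd$.
\end{theorem}
\begin{proof}
Theorem~\ref{smooth} and Lemma~\ref{cofinal} give the upper bound. For the lower bound, let $\EE$ be a set of fewer than $\dd$ valid equations. By Theorem~\ref{smooth} there is a set $\Theta$ of fewer than $\dd$ one-sided functions such that the $\LL(\theta)$ with $\theta\in\Theta$ prove all of $\EE$. We find a model of these equations in which some $\LL(\eta)$ fails.

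In the ring of smooth germs at $0\in\R$, let $K$ be the ideal generated by the germs $\theta^{(j)}\circ s$ with $\theta\in\Theta$, $j\geq0$ and $s(0)=0$. Let $R$ be the quotient $C^\infty$-ring. Suppose $r\in R$ is represented by $s$, and let $\theta\in\Theta$. If $s(0)\leq0$, then $\theta^{(j)}_R(r)=0$ for all $j$. If $s(0)\geq0$, then $\theta^{(j)}_R(-r)=0$ for all $j$. So at every point of $R^n$, one of $\den{\theta(x)}$ and $\den{\theta(-x)}$ has the zero series as its value. The value of $\den{f(e)}$ at a point depends on $e$ only through the value of $\den e$ there. It follows that $\LL(\theta)$ holds in $J(R)$.

For finite $S\subseteq\Theta$ and $q\in\N$, define a negligible function by
\[ \omega_{S,q}(t)=q\sum_{\theta\in S}\sum_{j\leq q}\max_{|t'|\leq qt}|\theta^{(j)}(t')| \]
Every germ in $K$ is bounded in absolute value near $0$ by some $\omega_{S,q}(|t|)$. As $\dd$ is uncountable, there are fewer than $\dd$ of these functions. So Lemma~\ref{cofinal} gives a one-sided $\eta$ that is $\preceq$ none of them. Then none of the germs $\eta(t)$, $\eta(-t)$ and $\eta(t)+\eta(-t)$ is in $K$. Hence the class $r_0$ of the third differs from $0$ and from the classes of the first two.

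Interpret $f$ by the $h\in J_1$ with $h_{r_0}=1$ and $h_r=0$ for $r\neq r_0$. At the class of the identity germ, the two sides of $\LL(\eta)$ have values $1$ and $0$, which differ as $R\neq0$. By Lemma~\ref{model}, the valid equation $\LL(\eta)$ does not follow from $\EE$.
\end{proof}

We return, finally, to arbitrary primitives. The obstruction to a finite extension disappears if we allow new rules or a new operator.

\begin{theorem}[Arbitrary primitives]\label{general}
Let $\PP$ be any class of primitives. Each of the following extensions of the tables and the four axioms proves exactly the valid equations of the original language.
\begin{enumerate}
\item Add the two rules
\[ \frac{e^2=0}{e=0}\qquad\qquad\frac{e_0e_1=0}{e_0\cdot e[e_1/x]=e_0\cdot e[0/x]} \]
\item Add an operator $\Quot(z.e_0,e_1,e_2)$, binding $z$ in $e_0$, and the equation
\[ f(x)=f(y)+(x-y)\,\Quot(z.f(z),x,y) \]
\end{enumerate}
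\end{theorem}
\begin{proof}
The two rules preserve validity. The equation in part (2) is valid if $\Quot(z.f(z),x,y)$ denotes $\int_0^1f'(y+t(x-y))\,dt$, which depends smoothly on all variables. So both extensions are sound. Now let $G(\ba)$ be a canonical form with $\models G(\ba)=0$.

For part (1), the expressions modulo provable equality form a commutative ring, which is reduced by the first rule. So it suffices to show that $G(\ba)$ lies in every minimal prime ideal $P$. If $e_1\in P$, then $e_0e_1=0$ for some $e_0\notin P$, because the localisation at $P$ is a field. By the second rule, $e[e_1/x]-e[0/x]\in P$ for all $e$. Thus congruence modulo $P$, written $\equiv$, is respected by all primitives and symbols.

By Lemma~\ref{cover}, any product with one factor from each $H_\pi$ is the zero primitive. As $P$ is prime, there is a $\pi$ with $h(\ba)\in P$ for all $h\in H_\pi$. If $a_j\equiv a_{\pi(j)}$ for all $j<i$, then
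\[ u_i(\ba)\equiv u_i(p_\pi\ba)\equiv u_{\pi(i)}(p_\pi\ba)\equiv u_{\pi(i)}(\ba) \]
and so $a_i\equiv a_{\pi(i)}$. By induction $\ba\equiv p_\pi\ba$, and therefore $G(\ba)\equiv G(p_\pi\ba)\equiv0$.

For part (2), let $f$ be an $l$-ary function variable of the canonical form, let $q$ exceed the orders $|m|$ of all its symbols $f_m$ there, and let $\bz=z_1,\ldots,z_l$ be fresh variables. For $j=1,\ldots,l$ put
\[ Q_j=\prod_i\bigl(z_j-u_{ij}(\ba)\bigr)^q \]
where $i$ ranges over the indices for which $g_i$ is a symbol of $f$, and $u_{ij}$ is the $j$th component of $u_i$. The new equation lets us divide any expression by a linear factor of $Q_j$, with a remainder in which $z_j$ is not free. Repeating this, we can divide by $Q_j$, with a remainder that is a polynomial in $z_j$. Divide $f(\bz)$ by $Q_1$, the coefficients of the remainder by $Q_2$, and so on. We obtain a provable equation
\[ f(\bz)=P_f(\bt,\bz)+\sum_jQ_jE_j \]
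where $P_f$ is a real polynomial and $\bt$ is a tuple of expressions in which no $z_j$ is free. By concatenation we may use the same $\bt$ for all $f$.

If $g_i=f_m$, differentiate this equation in $\bz$ according to $m$, and substitute $u_i(\ba)$ for $\bz$. By the product rule and the choice of $q$, the sum contributes zero. So $a_i=(D_mP_f)(\bt,u_i(\ba))$ is provable, where $D_m$ acts on the last $l$ arguments. Define primitives recursively by
\[ A_i(x,t)=(D_mP_f)\bigl(t,u_i(x,A_1(x,t),\ldots,A_{i-1}(x,t))\bigr) \]
By induction, $a_i=A_i(\bx,\bt)$ is provable. For real $x$ and $t$, the number $A_i(x,t)$ is the value of $a_i$ when each $f$ is interpreted by $P_f(t,\cdot)$. So $G(x,A_1(x,t),\ldots,A_k(x,t))=0$ is true, and belongs to the tables. Substituting $\bt$ for $t$ proves $G(\ba)=0$.
\end{proof}

\end{document}
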